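\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vr}{\varphi}
\newcommand{\bx}{\partial\Omega}
\newcommand{\ms}{\mathbb S}
\newcommand{\md}{\mathbb D}
\newcommand{\mh}{\mathbb H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Controlled diffeomorphic extension via Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koskela, Wang and Xu characterized the parametrizations of the boundary of an
internal chord-arc Jordan domain that have a diffeomorphic extension of finite
energy. We give a short proof of their theorem, based on one Hardy inequality
and an explicit Lipschitz diffeomorphism from the disk onto the domain.
\end{abstract}

\section{Introduction}

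Let $\vr$ be a homeomorphism of the unit circle $\ms$ onto the boundary of a
bounded convex domain $\Omega\subset\mathbb C$. By the Rad\'o--Kneser--Choquet
theorem \cite[Section 3.1]{Du2}, the Poisson integral $P[\vr]$ is a smooth
diffeomorphism of the unit disk $\md$ onto $\Omega$. Verchota \cite{Ve} showed
that its differential lies in $L^p$ for all $p<2$, though not always in $L^2$,
and Iwaniec, Martin and Sbordone \cite{IMS} obtained weak-$L^2$ bounds. For
$C^1$-boundaries, Astala, Iwaniec, Martin and Onninen \cite{AIMO} characterized
square integrability by a logarithmic double integral of $\vr^{-1}$.

Without convexity, $P[\vr]$ need not be injective. Koskela, Wang and Xu
\cite{KWX} nevertheless extended the last result to a class of nonconvex
domains and to a scale of energies. The purpose of this note is to simplify
their proof. To state the theorem, write $\ell$ for arc length and set
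$$\Gamma_{j,k}=\{e^{i\theta}: 2\pi(k-1)2^{-j}\le\theta\le 2\pi k2^{-j}\},
\qquad j\ge1,\quad 1\le k\le 2^j.$$
A \emph{diffeomorphic extension} of $\vr$ is a homeomorphism
$h:\overline\md\to\overline\Omega$ that equals $\vr$ on $\ms$ and is a
diffeomorphism in $\md$. The extensions we construct are $C^\infty$ in $\md$,
while those we are given need only be $C^1$.

\begin{thm}[\cite{KWX}]\label{thm1}
Let $\lambda>-1$, and let $\vr$ be a homeomorphism of $\ms$ onto the boundary
of an internal chord-arc Jordan domain $\Omega$. These five conditions are
equivalent:

(i) some diffeomorphic extension $h$ of $\vr$ satisfies
$$\int_\md|Dh(z)|^2\log^\lambda(e+|Dh(z)|)\,dz<\infty;$$

(ii) some diffeomorphic extension $h$ of $\vr$ satisfies
$$\int_\md|Dh(z)|^2\log^\lambda\Big(\frac2{1-|z|}\Big)\,dz<\infty;$$

(iii) $\int_{\bx}\int_{\bx}\big|\log|\vr^{-1}(\xi)-\vr^{-1}(\eta)|\big|^{\lambda+1}
\,|d\xi|\,|d\eta|<\infty$;

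(iv) $\sum_{j=1}^\infty j^\lambda\sum_{k=1}^{2^j}\ell(\vr(\Gamma_{j,k}))^2<\infty$;

(v) $\sum_{j=1}^\infty\sum_{k=1}^{2^j}\ell(\vr(\Gamma_{j,k}))^2
\log^\lambda\big(e+2^j\ell(\vr(\Gamma_{j,k}))\big)<\infty$.
\end{thm}

Here \emph{internal chord-arc} means that $\bx$ is rectifiable and that, for
some constant $C_\Omega$,
\begin{equation}\label{chordarc}
\ell(w_1,w_2)\le C_\Omega\,\ell(\alpha)
\end{equation}
whenever $\alpha$ is an arc in $\Omega$ joining $w_1,w_2\in\bx$. The left side
is the length of the shorter boundary arc between $w_1$ and $w_2$.

For the disk one can say which extension to take.

\begin{thm}[\cite{KWX}]\label{thm2}
Let $\lambda>-1$ and let $\vr:\ms\to\ms$ be a homeomorphism. Then (i)--(v)
remain equivalent if $h$ in (i) and (ii) is required to be $P[\vr]$.
\end{thm}

The proof in \cite{KWX} bounds the energies from above through an annular
decomposition of $\ms$ around each dyadic arc, and from below through maximal
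inequalities in Lebesgue and Orlicz spaces. It passes from $\md$ to $\Omega$ by
Broch's bi-Lipschitz extension theorem for John disks \cite{Br}; see also
V\"ais\"al\"a \cite{Va}. Xu \cite{Xu} generalized the result to weighted
$L^p$-energies, using dyadic decompositions, maximal functions and $A_p$
weights. Unweighted homeomorphic extensions to more general targets are studied
in \cite{KO,KOX}.

We need none of these tools. Let $m(x,t)$ be the length of the image of
$\{e^{i\theta}:|\theta-x|\le t\}$, divided by $t$. Each of (iii)--(v) says that
$m$ has finite energy. The differential of the Poisson extension is bounded by
an average of $m$, and $m$ is bounded by an average of the differential of any
diffeomorphic extension. One Hardy inequality controls both averages for both
energies. From \cite{KWX} we keep the integration by parts in the Poisson
integral, the use of \emph{crosscuts} for the lower bound, and the comparison
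of logarithms above a power threshold.

To pass to $\Omega$ we only need a Lipschitz diffeomorphism that extends a
constant speed parametrization of $\bx$. The existence of a Lipschitz
homeomorphic extension is a theorem of Kovalev \cite{Ko}, which Koski and
Onninen \cite{KO} combined with the Poisson extension as we do. We give a short
direct construction of the diffeomorphism instead of quoting that theorem. Thus
our only external inputs are the Rad\'o--Kneser--Choquet theorem and the
textbook facts listed in Section \ref{s2.2}.

Section 2 contains the Hardy inequality and an inequality for $H^1$-functions.
Theorems \ref{thm2} and \ref{thm1} are proved, in this order, in Section 3.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending at most on $\lambda$,
$\Omega$ and $\vr$, and $A\approx B$ if $A\lesssim B\lesssim A$. The norm
$|Dh|=|h_z|+|h_{\bar z}|$ is the operator norm.

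\subsection{Two energies}\label{s2.1}

Put $L(s)=\log^\lambda(e+s)$ and
$$\Phi_1(s,t)=s^2L(s),\qquad \Phi_2(s,t)=s^2L(1/t).$$
For $n=1,2$ and a Borel function $a(x,t)\ge0$ on
$\mathbb R\times(0,\infty)$ that is $2\pi$-periodic in $x$, let
$$E_n(a)=\int_0^\infty\int_0^{2\pi}\Phi_n(a(x,t),t)\,dx\,dt.$$
Since $\log(e+s)\le\log(e+us)\le(1+\log u)\log(e+s)$ for $u\ge1$, we have
\begin{equation}\label{slow}
L(us)\le(1+|\log u|)^{|\lambda|}L(s),\qquad u>0,\ s\ge0.
\end{equation}
So multiplying $s$ or $t$ by a constant changes $\Phi_n(s,t)$ by a bounded
factor. Also $\Phi_n(s,t)/s$ increases with $s$, because $\lambda>-1$. It
follows that $E_n(a+b)\lesssim E_n(a)+E_n(b)$, and that $\Phi_n(s,t)$ is
comparable to the convex function $s\mapsto\int_0^s\Phi_n(r,t)\,dr/r$. Hence
Jensen's inequality holds for $\Phi_n(\cdot,t)$ up to a constant.

The next lemma is a form of Hardy's inequality together with its dual.

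\begin{lem}\label{hardy}
For $c\in\mathbb R$ set
$$T_ca(x,t)=\int_0^\infty a\big(x+c(1-u)t,\,ut\big)\,\frac{du}{\max\{1,u\}}.$$
Then $E_n(T_ca)\lesssim E_n(a)$ for $n=1,2$.
\end{lem}

\begin{proof}
Write $a_u=a(x+c(1-u)t,ut)$. The function
$p(u)=\frac14\min\{u^{-1/2},u^{-3/2}\}$ is a probability density on
$(0,\infty)$, and $T_ca=\int_0^\infty4\sqrt u\,a_u\,p(u)\,du$. By Jensen's
inequality and \eqref{slow},
$$\Phi_n(T_ca,t)\lesssim\int_0^\infty
u\,\Phi_n(a_u,ut)\,(1+|\log u|)^{|\lambda|}p(u)\,du.$$
For each $u$, the integral of $u\,\Phi_n(a_u,ut)$ in $x$ and $t$ equals
$E_n(a)$. Finally, $(1+|\log u|)^{|\lambda|}p(u)$ is integrable.
\end{proof}

For $h\in C^1(\md)$, let $d_h(x,t)=|Dh((1-t)e^{ix})|$ if $t<1$ and
$d_h(x,t)=0$ if $t\ge1$. As $Dh$ is bounded on $\{|z|\le1/2\}$, the integral
in (i) is finite exactly when $E_1(d_h)<\infty$, and the one in (ii) exactly
when $E_2(d_h)<\infty$.

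\subsection{$H^1$-functions}\label{s2.2}

Let $g$ be a conformal map of $\md$ onto a Jordan domain with rectifiable
boundary. By the theorems of Carath\'eodory and of F.~and M.~Riesz, $g$ extends
to a homeomorphism of the closures, $g'$ belongs to the Hardy space $H^1$, and
$\ell(g(\Gamma))=\int_\Gamma|g'(\omega)|\,|d\omega|$ for every arc
$\Gamma\subset\ms$; see \cite[Theorems 2.6 and 6.8]{Po}. Recall also that every
$f\in H^1$ is the Poisson integral of its boundary values, and that $H^1$ is
invariant under composition with M\"obius automorphisms of $\md$
\cite[Chapters 2 and 3]{Du1}.

\begin{lem}\label{H1}
If $f\in H^1$ and $v=P[|f|]$, then
$$v(\zeta)-(1-|\zeta|^2)\,|v_{\bar\zeta}(\zeta)|\ge\tfrac12|f(\zeta)|,
\qquad\zeta\in\md.$$
\end{lem}

\begin{proof}
Composing with a M\"obius automorphism, we may take $\zeta=0$. There
$v_{\bar\zeta}(0)=\frac1{2\pi}\int_\ms\omega|f(\omega)|\,|d\omega|$. Choose
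$b\in\ms$ with $b\,v_{\bar\zeta}(0)\ge0$. Since
$1-\re(b\omega)=\frac12|1-b\omega|^2$ on $\ms$,
$$v(0)-|v_{\bar\zeta}(0)|
=\frac1{4\pi}\int_\ms\big|(1-b\omega)^2f(\omega)\big|\,|d\omega|
\ge\tfrac12|f(0)|,$$
by the mean value property of $(1-b\zeta)^2f(\zeta)\in H^1$.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}

The formula $\mu(A)=\ell(\vr(A))$ defines a finite Borel measure on $\ms$
without atoms. For $x\in\mathbb R$ and $t>0$ put
$$I(x,t)=\{e^{i\theta}:|\theta-x|\le t\},\qquad m(x,t)=\frac{\mu(I(x,t))}t.$$
Since $m\le\ell(\bx)/t$, the region $t\ge t_0$ contributes a finite amount to
$E_n(m)$ for every $t_0>0$. Only small $t$ will therefore matter.

\subsection{Proof of Theorem \ref{thm2}}\label{s3.1}

The first three steps are written for the domains of Theorem \ref{thm1}, which
include $\md$. Only the fourth assumes that $\Omega=\md$.

\begin{proof}[{\bf Proof of (iv)$\Leftrightarrow$(v)}]
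Let $r_j=2\pi2^{-j}$. If $e^{ix}\in\Gamma_{j,k}$ and $r_j\le t\le2r_j$, then
$$\Gamma_{j,k}\subset I(x,t)\subset\bigcup_{|l-k|\le2}\Gamma_{j,l},$$
with $l$ read modulo $2^j$. These points $(x,t)$ form squares of side $r_j$
that tile $[0,2\pi]\times(0,2\pi]$. Hence
$$\int_0^{2\pi}\int_0^{2\pi}\Phi_n(m,t)\,dx\,dt\approx
\sum_{j,k}4^{-j}\,\Phi_n\big(2^j\mu(\Gamma_{j,k}),2^{-j}\big),$$
and so
\begin{equation}\label{dyadic}
\text{(v)}\iff E_1(m)<\infty,\qquad\text{(iv)}\iff E_2(m)<\infty.
\end{equation}
Now let $t<1$. Where $m\le t^{-1/4}$, both $\Phi_1(m,t)$ and $\Phi_2(m,t)$ are
at most $t^{-1/2}\log^{|\lambda|}(e+1/t)$, which is integrable. Elsewhere
$t^{-1/4}<m\le\ell(\bx)/t$, so $L(m)\approx L(1/t)$. Thus $E_1(m)$ and $E_2(m)$
are finite together.
\end{proof}

\begin{proof}[{\bf Proof of (iii)$\Leftrightarrow$(iv)}]
Let $\delta=\delta(\xi,\eta)$ be the arc distance of $\xi,\eta\in\ms$. For
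$t\le1$, the set of $x\in[0,2\pi]$ with $\xi,\eta\in I(x,t)$ has measure
$(2t-\delta)_+$. By Fubini's theorem,
$$\int_0^1\int_0^{2\pi}\Phi_2(m,t)\,dx\,dt
=\int_\ms\int_\ms K(\delta)\,d\mu(\xi)\,d\mu(\eta),$$
where $K(\delta)=\int_0^1(2t-\delta)_+L(1/t)\,t^{-2}\,dt$. The function $K$ is
bounded for $\delta\ge1/2$, and for $\delta<1/2$
$$\int_\delta^1L(1/t)\,\frac{dt}t\le K(\delta)\le
2\int_{\delta/2}^1L(1/t)\,\frac{dt}t.$$
Both bounds are comparable to $\log^{\lambda+1}(1/\delta)$, as $\lambda>-1$.
Therefore $1+K(\delta)\approx1+\big|\log|\xi-\eta|\big|^{\lambda+1}$. The
integral in (iii) equals
$\iint\big|\log|\xi-\eta|\big|^{\lambda+1}\,d\mu\,d\mu$, so \eqref{dyadic}
gives the claim.
\end{proof}

\begin{proof}[{\bf Proof of (i)$\Rightarrow$(v) and (ii)$\Rightarrow$(iv)}]
Let $h$ be any diffeomorphic extension of $\vr$. Choose $t_0\in(0,1)$ such that
$\mu(I(x,t_0))\le\ell(\bx)/2$ for all $x$, and let $t\le t_0$. The two curves
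$$u\mapsto(1-ut)\,e^{i(x\pm(1-u)t)},\qquad 0\le u\le1,$$
have speed at most $2t$ and together form a crosscut of $\md$ joining the
endpoints of $I(x,t)$. Apply \eqref{chordarc} to its image under $h$. Since
$\vr(I(x,t))$ is the shorter boundary arc,
$$m(x,t)\le2C_\Omega\sum_\pm\int_0^1d_h\big(x\pm(1-u)t,\,ut\big)\,du
\le2C_\Omega\,(T_1d_h+T_{-1}d_h)(x,t).$$
By Lemma \ref{hardy}, $E_n(d_h)<\infty$ implies $E_n(m)<\infty$. Now use
\eqref{dyadic}.
\end{proof}

\begin{proof}[{\bf Proof of (v)$\Rightarrow$(i) and (iv)$\Rightarrow$(ii)}]
Here $\Omega=\md$ and $h=P[\vr]$, which is a diffeomorphic extension by the
Rad\'o--Kneser--Choquet theorem. Differentiating the Poisson kernel and
integrating by parts, we get
$$h_z(z)=\frac1{2\pi i}\int_\ms\frac{\vr(\omega)\,d\omega}{(\omega-z)^2}
=\frac1{2\pi i}\int_\ms\frac{d\vr(\omega)}{\omega-z}.$$
The same formula with $\bar\vr$ in place of $\vr$ gives
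$\overline{h_{\bar z}}$, and $|d\vr|=d\mu$. If $z=(1-t)e^{ix}$ and
$\omega=e^{i\theta}$ with $|\theta-x|\le\pi$, then $t\le|\omega-z|$, and hence
$|\theta-x|\le\frac\pi2|\omega-e^{ix}|\le\pi|\omega-z|$. Consequently
\begin{equation}\label{upper}
d_h(x,t)\le\int_\ms\frac{d\mu(\omega)}{\max\{t,|\theta-x|\}}
=\int_t^\infty\frac{\mu(I(x,s))}{s^2}\,ds\le T_0m(x,t).
\end{equation}
Lemma \ref{hardy} gives $E_n(d_h)\lesssim E_n(m)$, and \eqref{dyadic} finishes
the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{s3.2}

It remains to carry the last step over to $\Omega$, which we do with the
following map.

\begin{prop}\label{lip}
Let $\Omega$ be a Jordan domain with rectifiable boundary. Some constant speed
parametrization $\ms\to\bx$ has a $C^\infty$-diffeomorphic extension $G$ with
$\sup_\md|DG|<\infty$.
\end{prop}

As in \cite{Tu,Ko}, we correct the boundary values of a conformal map by an
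extension of Beurling--Ahlfors type \cite{BA}. Our extension resembles a
formula of Ahlfors \cite{Ah}, and like that of Kovalev and Onninen \cite{KoO}
it is a monotone map. It is chosen so that the required derivative estimate is
Lemma \ref{H1}.

\begin{proof}
We may assume that $\ell(\bx)=2\pi$. Let $g:\md\to\Omega$ be conformal, and set
$$v=P[|g'|],\qquad F(x)=\int_0^x|g'(e^{i\theta})|\,d\theta.$$
Then $F$ is an increasing homeomorphism of $\mathbb R$ and $F(x)-x$ is
$2\pi$-periodic. Let $V$ be the Poisson extension of $e^{ix}\mapsto F(x)-x$.
For $z=x+iy$ in the upper half-plane $\mh$, write $\zeta=e^{iz}$ and
$U(z)=V(\zeta)$. The function $U$ is real and harmonic, and
$$1+U_x(z)=v(\zeta)>0.$$
Its first and second derivatives are $O(e^{-y})$ as $y\to\infty$. Since $U$ is
uniformly continuous, the gradient estimate for harmonic functions gives
$y|\nabla U|\to0$ uniformly as $y\to0$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and
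$\chi=0$ on $[1,\infty)$. For a number $Y\ge1$ to be chosen, define
$$\Psi(z)=z+U(z)+2iy\,\chi(y-Y)\,U_{\bar z}(z).$$
(The cutoff serves only to make $G$ smooth at the origin.) This map extends
continuously to $\overline\mh$, with $\Psi=F$ on $\mathbb R$. It satisfies
$\Psi(z+2\pi)=\Psi(z)+2\pi$, and $\im\Psi=y(1+\chi(y-Y)U_x)>0$ in $\mh$.

For $0<y\le Y$, the identities $2iy=z-\bar z$ and $U_{z\bar z}=0$ give
$$\Psi_z=1+U_x=v(\zeta),\qquad
\Psi_{\bar z}=2iy\,(U_x)_{\bar z}=2y\,\bar\zeta\,v_{\bar\zeta}(\zeta).$$
Moreover $2y|\zeta|\le1-|\zeta|^2$, because $y\le\sinh y$. So Lemma \ref{H1}
with $f=g'$ shows that, for every unit vector $w$,
\begin{equation}\label{monotone}
\langle D\Psi(z)w,w\rangle\ge\re\Psi_z-|\Psi_{\bar z}|
\ge\tfrac12|g'(\zeta)|>0,\qquad0<y\le Y.
\end{equation}
For $y\ge Y$ we have $|D\Psi-\mathrm{Id}|\le Cye^{-y}$ with $C$ independent of
$Y$. Fix $Y$ so large that this bound is less than $1$. Then
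$\langle D\Psi\,w,w\rangle>0$ throughout $\mh$. Hence $\Psi$ is a local
diffeomorphism, and integration along segments shows that it is injective.

It follows that
$$\Psi_0(e^{iz})=e^{i\Psi(z)},\qquad\Psi_0(0)=0,$$
defines a continuous injection of $\overline\md$ that maps $\ms$ onto $\ms$ and
$\md$ into $\md$. Near the origin $\Psi_0(\zeta)=\zeta e^{iV(\zeta)}$, so
$\Psi_0$ is a smooth local diffeomorphism in all of $\md$. The set
$\Psi_0(\md)=\md\cap\Psi_0(\overline\md)$ is thus open and closed in $\md$,
and so it equals $\md$.

Put $G=g\circ\Psi_0^{-1}$, so that $G(e^{i\Psi(z)})=g(e^{iz})$. On the boundary
this reads $G(e^{iF(x)})=g(e^{ix})$, which says that $G|_\ms$ has unit speed.
For $0<y\le Y$, the chain rule and \eqref{monotone} give
$$|DG(e^{i\Psi(z)})|\,e^{-\im\Psi(z)}
\le|g'(\zeta)|\,|D\Psi(z)^{-1}|\le2.$$
As $\im\Psi$ is bounded on this strip, $DG$ is bounded outside the compact set
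$\Psi_0(\{|\zeta|\le e^{-Y}\})\subset\md$, and hence in $\md$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
By the first three steps of Section \ref{s3.1}, conditions (iii)--(v) are
equivalent and follow from each of (i) and (ii). Conversely, assume that they
hold. Take $G$ from Proposition \ref{lip} and set
$$\psi=G^{-1}\circ\vr:\ms\to\ms,\qquad h=G\circ P[\psi].$$
Then $h$ is a diffeomorphic extension of $\vr$, and
$|Dh|\lesssim|DP[\psi]|$. Since $G|_\ms$ has constant speed, the measure
$A\mapsto\ell(\psi(A))$ is a constant multiple of $\mu$. So \eqref{upper},
applied to $\psi$, yields $d_h\lesssim T_0m$. By Lemma \ref{hardy} and
\eqref{dyadic}, both $E_1(d_h)$ and $E_2(d_h)$ are finite. This gives (i)
and (ii).
\end{proof}

\end{document}
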